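\documentclass[a4paper,12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open problem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{property}{Property}
\theoremstyle{remark}
\newtheorem{case}{Case}

\newcommand{\pimax}{\pi_{\max}}
\newcommand{\boxi}{\operatorname{boxicity}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eu}{\mathrm{e}}

\title{Separation Dimension and Maximum Degree:\\ the First Two Terms}
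\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{separation dimension} $\pi(G)$ of a graph $G$ is the least number of permutations of $V(G)$ such that any two disjoint edges appear, one wholly before the other, in at least one of them. It equals the boxicity of the line graph of $G$. The largest separation dimension of a graph of maximum degree $d$ was known to lie between $\ceil{d/2}$ and $20d$. We show that it is $d/2+\Theta(\log d)$. More precisely, every such graph has $\pi(G)\le d/2+O(\log d)$, and, for each large $d$, almost all $d$-regular graphs have $\pi(G)>d/2+\log_2 d-3$.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices and let $\sigma:V(G)\to[n]$ be a permutation of its vertices. For disjoint sets $A,B\subseteq V(G)$, we write $A\prec_\sigma B$ if $\sigma(a)<\sigma(b)$ for all $a\in A$ and $b\in B$. Two disjoint edges $e$ and $f$ are \emph{separated} by $\sigma$ if $e\prec_\sigma f$ or $f\prec_\sigma e$.

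\begin{definition}
A family of permutations of $V(G)$ is \emph{pairwise suitable} for $G$ if every two disjoint edges of $G$ are separated by one of its members. The \emph{separation dimension} $\pi(G)$ is the least size of such a family. We let $\pimax(d)$ denote the largest value of $\pi(G)$ over all graphs of maximum degree at most $d$.
\end{definition}

This parameter was introduced by Basavaraju, Chandran, Mathew and Rajendraprasad \cite{BCMR}. They proved that $\pi(G)=\boxi(L(G))$, where $L(G)$ is the line graph of $G$ and the \emph{boxicity} of a graph is the least $k$ for which it is an intersection graph of axis-parallel boxes in $\R^k$. Through this identity, an earlier theorem of Chandran, Mathew and Sivadasan \cite{CMS} gives $\pimax(d)=O(d\log\log d)$. In \cite{BCMR} the bound was lowered to $2^{9\log^\star d}d$, and a linear bound was conjectured. Alon, Basavaraju, Chandran, Mathew and Rajendraprasad \cite{ABCMR} then showed that almost all $d$-regular graphs have separation dimension at least $\ceil{d/2}$. The conjecture was proved by Scott and Wood \cite{SW}, with the constant $20$. To our knowledge, the best bounds so far for large $d$ are thus
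$$\ceil{d/2}\le\pimax(d)<20d.$$
For comparison, the largest boxicity of an arbitrary graph of maximum degree $d$ has order $d\log d$; the upper bound is a recent theorem of Groenland, Montgomery, Nenadov and Sauermann \cite{GMNS}.

In this paper we determine the leading term of $\pimax(d)$ and the order of the next one. The answer has the same form as the answer for \emph{star arboricity}, the least number of star forests that cover the edges of a graph. Its maximum over $d$-regular graphs is $d/2+\Theta(\log d)$, by results of Algor and Alon \cite{AA} and of Alon, McDiarmid and Reed \cite{AMR}. Star forests do appear in our upper bound, but our lower bound has a different source.

\subsection{Summary of results}

\begin{enumerate}
\item There is an absolute constant $C$ such that every graph $G$ of maximum degree at most $d$, where $d\ge2$, satisfies
$$\pi(G)\le\frac d2+C\log d\qquad\text{(Theorem \ref{thmUpper})}.$$
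We orient the edges and let each vertex group its out-neighbours in twos. A single pair of permutations then takes care of two out-edges at almost every vertex. The orientation comes from the Beck--Fiala theorem, and the edges are distributed among the permutations with the help of an expander.

\item For every sufficiently large $d$, almost all $d$-regular graphs $G$ satisfy
$$\pi(G)>\frac d2+\log d-3\qquad\text{(Theorem \ref{thmLower})}.$$
It is remarked in \cite{ABCMR} that the method used there cannot give more than the linear arboricity, which is $\ceil{(d+1)/2}$ for almost all $d$-regular graphs. We go further by a packing argument, which shows that $k$ pairwise suitable permutations confine most vertices to a set of dimension about $k-\log d$.

\item For every $d\ge1$, $\pimax(d)\le 2d+43\log d+31$ (Theorem \ref{thmExplicit}). The constant $C$ above is large, whereas this simpler bound is already below $20d$ for $d\ge10$. It is also a step in the proof of Theorem \ref{thmUpper}.
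\end{enumerate}

The first two results give the following.

\begin{corollary}\label{corMain}
As $d\to\infty$, we have $\pimax(d)=d/2+\Theta(\log d)$. Equivalently, the largest boxicity of the line graph of a graph of maximum degree $d$ is $d/2+\Theta(\log d)$.
\end{corollary}

Several ingredients are taken from earlier work. Ordering colour classes and breaking ties in two opposite ways is a device from \cite[Lemma 7]{BCMR}, and permutations built from star forests are used in the same paper for degenerate graphs. Partitioning the vertices by the local lemma goes back to F\"uredi and Kahn \cite{FK} and is central to \cite{BCMR,SW}. Allowing each vertex to be a centre in only logarithmically many star forests, and then matching out-edges to forests, follows the approach to star arboricity in \cite{AMR}. The count of short edges in our lower bound is adapted from \cite{ABCMR}.

\subsection{Outline of the paper}

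Section \ref{secTwins} describes the two kinds of permutations that we use. The upper bounds are proved in Section \ref{secUpper}. The lower bound is proved in Section \ref{secLower}, which can be read independently. Section \ref{secOpen} lists what remains open.

\subsection{Notational note}

Graphs are finite and simple, $[n]=\{1,\dots,n\}$, and $\log$ and $\ln$ have bases $2$ and $\eu$. For a set $J$ of vertices of a graph $H$, the set $N_H[J]$ consists of $J$ and all neighbours of its vertices; we write $N_H[j]$ if $J=\{j\}$. A \emph{distance-two colouring} gives different colours to any two distinct vertices at distance at most $2$. If the maximum degree is at most $d$, the greedy algorithm finds one with at most $d^2+1$ colours. For fixed $d$, a property holds for \emph{almost all} $d$-regular graphs if the proportion of $d$-regular graphs on $[n]$ that have it tends to $1$ as $n\to\infty$ with $dn$ even.

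\section{Colourings and twin permutations}\label{secTwins}

Given a proper vertex colouring $c$, we call two edges \emph{alike} if their ends carry the same two colours. Edges that are not alike are cheap to separate. The next lemma is implicit in the proof of \cite[Lemma 7]{BCMR}.

\begin{lemma}\label{lemUnlike}
Let $c$ be a proper colouring of $G$ with at most $\nu$ colours, $\nu\ge2$. There is a family of at most $2\ceil{7\log\nu}$ permutations of $V(G)$ in which every two disjoint edges that are not alike are separated.
\end{lemma}
\begin{proof}
Take two distinct $2$-sets of colours and a uniformly random order of the colours. If the sets are disjoint, then with probability $1/3$ one precedes the other. If they meet, then with probability $1/3$ the common colour lies between the other two. Since $(2/3)^7<1/16$, we have $\nu^4(2/3)^{\ceil{7\log\nu}}<1$. Hence there are $\ceil{7\log\nu}$ orders such that, for every two distinct $2$-sets, the relevant event occurs in one of them.

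From each order form two permutations of $V(G)$, both listing the colour classes in that order, with each class arranged in opposite ways in the two. If two disjoint edges have no colour in common, both permutations from a suitable order separate them. If they have exactly one colour in common, one of the two does.
\end{proof}

For alike edges we need a new construction. Fix a distance-two colouring $c$ of $G$ and a linear order $<$ on $V(G)$.

\begin{definition}
A \emph{frame} $T$ consists of the following data.
\begin{enumerate}[(i)]
\item A set of vertices, called the \emph{centres} of $T$, which is a union of colour classes.
\item A linear order $\lhd_T$ on the colours of these classes.
\item For some of the vertices $u$ that are not centres, a \emph{couple} $(u^-,u^+)$ of neighbours of $u$. Both are centres, and either $u^-=u^+$ or $c(u^-)\lhd_T c(u^+)$.
\end{enumerate}
\end{definition}

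\begin{construction}[The twin permutations $\sigma_T^-$ and $\sigma_T^+$]
To form $\sigma_T^-$, list the centres by colour according to $\lhd_T$, and within each colour in increasing order of $<$. Replace each centre $v$ by its \emph{cluster}, which consists of $v$ and all vertices $u$ with $u^-=v$, in any order. Put the remaining vertices at the end. To form $\sigma_T^+$, do the same with two changes: centres of one colour are listed in decreasing order of $<$, and the cluster of $v$ consists of $v$ and all $u$ with $u^+=v$.
\end{construction}

\begin{lemma}\label{lemTwin}
Let $T$ be a frame and let $\{u,v\}$ and $\{x,y\}$ be disjoint edges. Suppose that $v$ and $y$ are centres of the same colour and that $u$ and $x$ are not centres. Then $\sigma_T^-$ or $\sigma_T^+$ separates the two edges in each of the following situations.
\begin{enumerate}[(a)]
\item We have $v<y$, the vertex $u$ has a couple containing $v$, and $x$ does not have a couple with $c(x^-)\lhd_T c(y)\lhd_T c(x^+)$.
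\item Both $u$ and $x$ have couples, and $c(u^+)\lhd_T c(v)\lhd_T c(x^-)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In $\sigma_T^-$, the vertex $u$ lies in the cluster of $v$ or in an earlier one, and the cluster of $v$ precedes that of $y$. In $\sigma_T^+$, the vertex $u$ lies in the cluster of $v$ or in a later one, and the cluster of $v$ follows that of $y$.

The only neighbour of $x$ with colour $c(y)$ is $y$. So one of the following holds.
\begin{itemize}
\item The vertex $x$ has no couple, or $x^-=y$, or $c(y)\lhd_T c(x^-)$. Then, in $\sigma_T^-$, it lies in or after the cluster of $y$, and $\{u,v\}$ precedes $\{x,y\}$.
\item We have $x^+=y$ or $c(x^+)\lhd_T c(y)$. Then, in $\sigma_T^+$, the vertex $x$ lies in or before the cluster of $y$, and $\{x,y\}$ precedes $\{u,v\}$.
\end{itemize}

(b) In both permutations, $u$ precedes $v$ and $y$, while $x$ follows them. In one of the two, $v$ precedes $y$.
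\end{proof}

We shall always obtain couples in the same way. To \emph{couple up} a list $v_1,\dots,v_t$ is to form the couples $(v_1,v_2),(v_3,v_4),\dots$, the last being $(v_t,v_t)$ if $t$ is odd.

\section{Upper bounds}\label{secUpper}

\subsection{An explicit bound}

\begin{theorem}\label{thmExplicit}
For every $d\ge1$, a graph $G$ of maximum degree at most $d$ has $\pi(G)\le 2d+43\log d+31$.
\end{theorem}
\begin{proof}
Let $h=\floor{\log d}+1$ and $d_i=\floor{d/2^i}$. Start with the partition $\Part_0=\{V(G)\}$. For $0\le i<h$, obtain $\Part_{i+1}$ by splitting each $W\in\Part_i$ into the two sides $A_W$ and $B_W$ of a maximum cut of $G[W]$. In a maximum cut, each vertex has at most half of its neighbours on its own side. So the parts of $\Part_i$ induce graphs of maximum degree at most $d_i$. In particular, $\Part_h$ consists of at most $2d$ independent sets. Intersecting them with the classes of a greedy distance-two colouring, we get a distance-two colouring $c$ with at most $2d(d^2+1)\le4d^3$ colours. Fix any order $\lhd$ of these colours.

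For $0\le i<h$, $W\in\Part_i$ and $u\in A_W$, list the neighbours of $u$ in $B_W$ in increasing order of colour and couple them up. For $1\le t\le\ceil{d_i/2}$, let $T_{i,t}$ be the frame whose set of centres is $\bigcup_{W\in\Part_i}B_W$, whose order is $\lhd$, and in which each other vertex uses its $t$-th couple from stage $i$, if it has one.

Consider two disjoint alike edges. Since $c$ refines $\Part_h$, there are $i$ and $W\in\Part_i$ such that both edges join $A_W$ to $B_W$. We can name them $\{u,v\}$ and $\{x,y\}$ so that $v,y\in B_W$, $c(v)=c(y)$ and $v<y$. Suppose that $v$ is in the $t$-th couple of $u$. As $y$ occurs in the list of $x$, its colour is not strictly between the colours of a couple of $x$. Hence Lemma \ref{lemTwin}(a) applies to $T_{i,t}$.

The frames give at most $\sum_{i<h}(d_i+1)\le2d+\log d+1$ permutations. The edges that are not alike are separated by a further $2\ceil{7\log(4d^3)}\le42\log d+30$ permutations, by Lemma \ref{lemUnlike}.
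\end{proof}

\subsection{Three auxiliary lemmas}

\begin{lemma}[Erd\H{o}s and Lov\'asz \cite{EL}]\label{lemLLL}
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D\ge1$ of the others. If $4pD\le1$, then with positive probability none of them occurs.
\end{lemma}

The next lemma is the vector form of the Beck--Fiala theorem. We recall its short proof.

\begin{lemma}[Beck and Fiala \cite{BF}]\label{lemBF}
Let $A$ be a real matrix in which each column has $\ell_1$-norm at most $t$. There is a vector $\xi$ with entries $\pm1$ such that $\|A\xi\|_\infty\le2t$.
\end{lemma}
\begin{proof}
Start with $\xi=0$. Call a column $i$ \emph{free} if $|\xi_i|<1$, and call a row \emph{heavy} if the absolute values of its entries in free columns sum to more than $t$. As long as there is a free column, there are fewer heavy rows than free columns. We can therefore move the free coordinates of $\xi$ along a line, keeping $A\xi$ fixed in all heavy rows, until one more coordinate reaches $\pm1$. Repeat until no column is free. An entry of $A\xi$ is $0$ while its row is heavy, and changes by at most $2t$ afterwards.
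\end{proof}

Bollob\'as \cite{Bol} showed that the edge isoperimetric number of almost all cubic graphs is bounded below by a positive constant. Dividing this constant by $3$ gives the following.

\begin{lemma}[Bollob\'as \cite{Bol}]\label{lemExpander}
There is a constant $\gamma\in(0,1)$ such that, for every sufficiently large even $m$, some cubic graph $H$ on $[m]$ satisfies
$$|N_H[J]\setminus J|\ge\gamma\min\{|J|,m-|J|\}\qquad\text{for all }J\subseteq[m].$$
\end{lemma}

\subsection{The main upper bound}

If every vertex has about $d/2$ out-neighbours in some orientation, then it has about $d/4$ couples. So we aim for about $d/4$ frames, each giving two permutations. There are two obstacles. First, a vertex cannot use a frame in which it is a centre. We therefore make each vertex a centre in only $O(\log d)$ frames, and use an expander to match couples to frames. Secondly, Lemma \ref{lemTwin}(a) handles two alike edges only when they point the same way. We therefore orient the edges in bundles, and record the direction of each bundle in a frame where Lemma \ref{lemTwin}(b) can use it.

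\begin{theorem}\label{thmUpper}
There is an absolute constant $C$ such that, for every $d\ge2$, a graph $G$ of maximum degree at most $d$ has $\pi(G)\le d/2+C\log d$.
\end{theorem}
\begin{proof}
By Theorem \ref{thmExplicit}, we may assume that $d$ is large. Since $G$ is a subgraph of a $d$-regular graph and $\pi$ cannot increase on passing to a subgraph, we may also assume that $G$ is $d$-regular.

Let $\gamma$ be as in Lemma \ref{lemExpander} and put $K=\ceil{28/\gamma}+4$, so that $K\ge32$. Choose an even integer $m$ such that
$$\lambda=\frac{d}{mK}\quad\text{satisfies}\quad 12K^2\ln d\le\lambda\le24K^2\ln d,$$
and put $\mu=K\lambda/4=d/(4m)$. As $d$ is large, so is $m$, and $\lambda\le m$. Let $H$ be the graph on $[m]$ given by Lemma \ref{lemExpander}. Indices in $[m]$ are read modulo $m$.

\medskip\noindent\emph{The colouring.}
Put each vertex, independently and uniformly at random, in one of $mK$ \emph{cells} $V_{j,g}$, where $j\in[m]$ and $g\in[K]$. The number of neighbours of a given vertex in a given cell is binomial with mean $\lambda$. By the Chernoff bound, it differs from $\lambda$ by more than $\lambda/K$ with probability at most $2\exp(-\lambda/(3K^2))\le2d^{-4}$. Each such event is mutually independent of all but at most $d^2mK\le d^3$ of the others. By Lemma \ref{lemLLL}, we can fix cells for which none of these events occurs. Call $V_j=\bigcup_gV_{j,g}$ a \emph{part}. We then have the following.

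\begin{property}\label{propCells}
Every vertex has at most $2\lambda$ neighbours in each cell, and between $(K-1)\lambda$ and $(K+1)\lambda$ neighbours in each part.
\end{property}

Let $\rho:V(G)\to[d^2+1]$ be a distance-two colouring, and set $c(v)=(j,g,\rho(v))$ for $v\in V_{j,g}$. Then $c$ is a distance-two colouring with at most $mK(d^2+1)\le d^3$ colours. Let $\lhd$ be the lexicographic order of its colours, and fix a linear order $<$ on $V(G)$.

\medskip\noindent\emph{The orientation.}
For a vertex $u$ and a cell $V_{j,g}$, define the \emph{bundle}
$$E(u,j,g)=\{\{u,v\}\in E(G): v\in V_{j,g},\ c(u)\lhd c(v)\}.$$
The bundles, some of which may be empty, partition $E(G)$. Given signs $\xi(u,j,g)\in\{1,-1\}$, we orient all edges of $E(u,j,g)$ away from $u$ if $\xi(u,j,g)=1$, and towards $u$ otherwise.

For a vertex $z$ and a set $S\in\{V(G),V_1,\dots,V_m\}$, consider the number of out-neighbours of $z$ in $S$ minus the number of its in-neighbours in $S$. This is a linear form in $\xi$. Each edge contributes to four of these forms, and a bundle has at most $2\lambda$ edges. So the absolute values of the coefficients of any one variable sum to at most $8\lambda$. By Lemma \ref{lemBF}, we can fix $\xi$ so that every form has absolute value at most $16\lambda$. With Property \ref{propCells}, this gives the next property.

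\begin{property}\label{propOut}
Every vertex has at most $d/2+8\lambda$ out-neighbours. The number of its out-neighbours in any part differs from $K\lambda/2$ by at most $9\lambda$, and in particular is positive.
\end{property}

\noindent\emph{The couples.}
For each vertex $u$, list its out-neighbours in increasing order of colour and couple them up. A couple has \emph{home} $j$ if its first member is in $V_j$. Since $u$ has out-neighbours in every part, the second member is then in $V_j\cup V_{j+1}$. Moreover, all but at most one of the couples of $u$ with home $j$ are contained in $V_j$. Let $n_j(u)$ be the number of couples of $u$ with home $j$. It is within $1/2$ of half the number of out-neighbours of $u$ in $V_j$. Hence, by Property \ref{propOut},
\begin{equation}\label{eqCouples}
|n_j(u)-\mu|\le5\lambda,\qquad \sum_{j\in[m]}n_j(u)\le Q,\qquad\text{where }Q=\floor{d/4+4\lambda+1}.
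\end{equation}

\noindent\emph{The frames.}
We use $Q$ frames, of two kinds. We first specify their centres and orders.
\begin{itemize}
\item For each cell $V_{j,g}$ there is a \emph{signal frame} $R_{j,g}$, with set of centres $V_{j-1}\cup V_j\cup V_{j+1}$. Its order has the colours of $V_{j-1}$ first, then those of $V_j$, then those of $V_{j+1}$. Within each part it agrees with $\lhd$.
\item The other $Q-mK$ frames are divided into groups $\B_1,\dots,\B_m$, whose sizes $w_1,\dots,w_m$ differ by at most one. A frame in $\B_i$ has set of centres $\bigcup_{j\in N_H[i]}(V_j\cup V_{j+1})$ and order $\lhd$.
\end{itemize}
For every $i$ we have
\begin{equation}\label{eqGroups}
|w_i-\mu|\le K+1+\frac{4\lambda+1}{m}\le\lambda.
\end{equation}

\begin{claim}\label{claimAssign}
For each vertex $u$, the couples of $u$ can be assigned to distinct frames so that
\begin{enumerate}[(i)]
\item the members of each couple are centres of the frame to which it is assigned, and
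\item each $R_{j,g}$ receives a couple, which is contained in $V_{j-1}$ if $\xi(u,j,g)=1$ and in $V_{j+1}$ if $\xi(u,j,g)=-1$.
\end{enumerate}
\end{claim}

Condition (ii) asks for at most $2K$ couples from each part. By \eqref{eqCouples}, each part contains at least $\mu-5\lambda-1\ge2K$ couples of $u$. So we can satisfy (ii) first. Let $n'_j$ be the number of unassigned couples with home $j$. By \eqref{eqCouples} and \eqref{eqGroups},
$$|n'_j-w_j|\le5\lambda+2K+\lambda\le7\lambda,\qquad\sum_jn'_j\le Q-mK=\sum_jw_j.$$
A couple with home $j$ satisfies (i) in every frame of $\B_i$ with $i\in N_H[j]$. By Hall's theorem, it is thus enough to show that
\begin{equation}\label{eqHall}
\sum_{j\in J}n'_j\le\sum_{i\in N_H[J]}w_i\qquad\text{for all }J\subseteq[m].
\end{equation}
The sum $\sum_{j\in J}(n'_j-w_j)$ is at most $7\lambda|J|$. It is also at most $\sum_{j\notin J}(w_j-n'_j)\le7\lambda(m-|J|)$. On the other hand, $w_i\ge\mu-\lambda=(K/4-1)\lambda\ge7\lambda/\gamma$, and so Lemma \ref{lemExpander} gives
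$$\sum_{i\in N_H[J]\setminus J}w_i\ge7\lambda\min\{|J|,m-|J|\}.$$
This proves \eqref{eqHall}, and hence Claim \ref{claimAssign}.

\medskip
We now complete the definition of the frames. If $u$ is not a centre of $T$ and one of its couples was assigned to $T$, then that is its couple in $T$. Otherwise $u$ has no couple in $T$. The members of a couple are equal or consecutive in the list of out-neighbours. In a signal frame they also lie in one part, whose colours form an interval of $\lhd_T$ ordered by $\lhd$. So the frames are well defined and have the following property.

\begin{property}\label{propBetween}
If $x$ has a couple in $T$, and $y$ is both an out-neighbour of $x$ and a centre of $T$, then $c(x^-)\lhd_Tc(y)\lhd_Tc(x^+)$ does not hold.
\end{property}

\noindent\emph{The leftover edges.}
Let $G_0$ be the spanning subgraph of $G$ formed by the edges whose two ends are centres of a common frame. Of two alike edges, both or neither belong to $G_0$. A vertex of $V_j$ is a centre of the frames in $\B_i$ only if $i\in N_H[j]\cup N_H[j-1]$. There are at most $8$ such groups, and the centres of each lie in at most $8$ parts. The signal frames in which the vertex is a centre have all their centres in $V_{j-2}\cup\dots\cup V_{j+2}$. By Property \ref{propCells}, $G_0$ therefore has maximum degree at most $69(K+1)\lambda$. So $\pi(G_0)=O(\log d)$, by Theorem \ref{thmExplicit}.

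Let $\F_1$ be the family given by Lemma \ref{lemUnlike} for $c$. Let $\F_2$ be a smallest pairwise suitable family for $G_0$, and let $\F_3$ consist of the twin permutations of the $Q$ frames.

\begin{claim}\label{claimSuitable}
The family $\F_1\cup\F_2\cup\F_3$ is pairwise suitable for $G$.
\end{claim}

Let $\{u,v\}$ and $\{x,y\}$ be disjoint edges. They are separated in $\F_1$ or $\F_2$ unless they are alike and lie outside $G_0$. So assume that they lie outside $G_0$, with $c(u)=c(x)$ and $c(v)=c(y)$. Then, in any frame in which $v$ is a centre, $y$ is a centre too, while $u$ and $x$ are not.

\begin{case}[the edges point the same way]
We may name the vertices so that $u\to v$, $x\to y$ and $v<y$. Let $T$ be the frame to which the couple of $u$ containing $v$ was assigned. Then $v$ is a centre of $T$. Hence $u$ is not, and this couple is its couple in $T$. By Property \ref{propBetween}, Lemma \ref{lemTwin}(a) applies to $T$.
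\end{case}

\begin{case}[the edges point opposite ways]
We may name the vertices so that $c(u)\lhd c(v)$, $u\to v$ and $y\to x$. Let $V_{j,g}$ be the cell containing $v$ and $y$. The two edges belong to $E(u,j,g)$ and $E(x,j,g)$ respectively, so $\xi(u,j,g)=1$ and $\xi(x,j,g)=-1$. The vertices $v$ and $y$ are centres of $R_{j,g}$, and hence $u$ and $x$ are not. By Claim \ref{claimAssign}(ii), their couples in this frame lie in $V_{j-1}$ and $V_{j+1}$ respectively. So Lemma \ref{lemTwin}(b) applies to $R_{j,g}$.
\end{case}

This proves Claim \ref{claimSuitable}. We conclude that
$$\pi(G)\le2\ceil{21\log d}+\pi(G_0)+2Q=\frac d2+O(\log d).\qedhere$$
\end{proof}

\subsubsection*{Tightness of Theorem \ref{thmUpper}}

Theorem \ref{thmLower} below shows that the coefficient $1/2$ is exact and that $C$ cannot be smaller than $1$. In particular, the logarithmic term cannot be replaced by one of lower order.

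\section{Lower bound}\label{secLower}

We first sketch the argument. Suppose that a random $d$-regular graph has a pairwise suitable family of $k$ permutations, with $k$ close to $d/2$. Rounding the ranks of the vertices maps them into a grid $[M]^k$. The ends of almost every edge agree in some coordinate, and a counting argument shows that this requires about $M^{d/2}$ grid points to be in use. However, a typical vertex has many edges that are short in different coordinates. These edges restrict the directions in which similar vertices can lie, and as a result most vertices occupy only about $M^{k-\log d}$ grid points.

\subsection{A packing lemma}

\begin{lemma}\label{lemPacking}
Let $q\ge2$ and let $s^1,\dots,s^q\in\{-1,0,1\}^k$. Suppose that each of these vectors has exactly one zero entry, and that no two have it in the same coordinate. Let $M=(q2^q)^r$ for a positive integer $r$, and let $P\subseteq[M]^k$. Suppose that there are no $p,p'\in P$ and distinct $a,b\in[q]$ such that
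\begin{equation}\label{eqForbidden}
(p'_l-p_l)(s^a_l-s^b_l)>0\qquad\text{for every $l$ with }s^a_l\ne s^b_l.
\end{equation}
Then $|P|\le2^kM^{k-\alpha}$, where $\alpha=\log(q!)/\log(q2^q)$.
\end{lemma}
\begin{proof}
We find $M^\alpha$ disjoint translates of $P$ in $[2M]^k$. Let $\Omega$ be the set of words $\omega=\omega_1\cdots\omega_{qr}$ formed by concatenating $r$ permutations of $[q]$. Then $|\Omega|=(q!)^r=M^\alpha$. For $l\in[k]$, put
$$\phi_l(\omega)=(s^{\omega_1}_l,\dots,s^{\omega_{qr}}_l).$$
Each of the $r$ blocks of length $q$ in this sequence has at most one zero, and so takes at most $2^q+q2^{q-1}\le q2^q$ values. Hence $\phi_l$ takes at most $M$ values. Let $z_l(\omega)\in[M]$ be the lexicographic rank of $\phi_l(\omega)$ among these values, and let $z(\omega)=(z_1(\omega),\dots,z_k(\omega))$.

Suppose that $p+z(\omega)=p'+z(\omega')$, with $p,p'\in P$ and $\omega\ne\omega'$. At the first position where the two words differ, let $\omega$ have the letter $a$ and $\omega'$ the letter $b$. If $s^a_l\ne s^b_l$, then $\phi_l(\omega)$ and $\phi_l(\omega')$ first differ at this same position. So $p'_l-p_l=z_l(\omega)-z_l(\omega')$ is non-zero and has the sign of $s^a_l-s^b_l$. This is \eqref{eqForbidden}, a contradiction. The sets $P+z(\omega)$ are therefore disjoint, and $|P|M^\alpha\le(2M)^k$.
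\end{proof}

\subsection{Random regular graphs}

We need two standard facts. The first is small set expansion, in the form used in \cite{ABCMR}. The second follows from the asymptotic formula for the number of regular graphs.

\begin{lemma}[see {\cite[Theorem 4.16]{HLW}}]\label{lemSparse}
For every $d\ge3$ and $\eta>0$ there is an $\epsilon>0$ such that, in almost all $d$-regular graphs on $n$ vertices, every set $W$ of at most $\epsilon n$ vertices spans at most $(1+\eta)|W|$ edges.
\end{lemma}

\begin{lemma}[Bender and Canfield \cite{BC}]\label{lemCount}
For every $d\ge1$ there is a $\theta>0$ such that, for all large $n$ with $dn$ even, there are at least $\theta^nn^{dn/2}$ graphs on $[n]$ that are $d$-regular.
\end{lemma}

\begin{theorem}\label{thmLower}
For every sufficiently large $d$, almost all $d$-regular graphs $G$ satisfy $\pi(G)>d/2+\log d-3$.
\end{theorem}
\begin{proof}
Put
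$$k=\floor{\frac d2+\log d-3},\qquad q=\ceil{\frac{2d}5},\qquad\alpha=\frac{\log(q!)}{\log(q2^q)},\qquad\beta=\frac{20\log d}d.$$
Since $q!\ge(q/\eu)^q$, we have $\alpha\ge\log d-\log(5\eu/2)-o(1)$ as $d\to\infty$. Here $\log(5\eu/2)<2.8$, and $\alpha\beta\to0$. Fix $d$ so large that $d/2\le k\le d$ and
\begin{equation}\label{eqExponent}
k-(1-\beta)\alpha\le\frac d2-\frac1{10}.
\end{equation}
Let $\epsilon$ be given by Lemma \ref{lemSparse} for $\eta=1/(3d)$. Put $\delta=\eta\epsilon/2$ and $\kappa=1+1/d$. Let $M=(q2^q)^r\ge1/\delta$, where $r$ will be chosen at the end and depends only on $d$. Finally, let $n$ be large in terms of $d$ and $M$.

Call a $d$-regular graph on $[n]$ \emph{bad} if it satisfies the conclusion of Lemma \ref{lemSparse} and has separation dimension at most $k$. It suffices to show that the proportion of bad graphs tends to $0$. Let $G$ be bad, and let $\sigma_1,\dots,\sigma_k$ be pairwise suitable for $G$, with repetitions allowed. Define $X=(X_1,\dots,X_k):V(G)\to[M]^k$ by
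$$X_l(v)=\ceil{M\sigma_l(v)/n}.$$
A pair $\{u,v\}$ of vertices is \emph{aligned} if $X_l(u)=X_l(v)$ for some $l$.

\begin{claim}\label{claimAligned}
At most $dM^k$ edges of $G$ are not aligned.
\end{claim}

Label a non-aligned edge $\{u,v\}$ with the point $p\in[M]^k$ given by $p_l=\min\{X_l(u),X_l(v)\}$. For every $l$, the edge has one end with $X_l=p_l$ and one with $X_l>p_l$. So no $\sigma_l$ separates two edges with the same label, and such edges must meet. Pairwise intersecting edges form a star or a triangle. Hence each label is used at most $d$ times, which proves Claim \ref{claimAligned}.

\medskip
An edge $\{u,v\}$ is \emph{$l$-short} if $|\sigma_l(u)-\sigma_l(v)|\le\delta n$. It is \emph{$l$-pure} if, in addition, it is not $l'$-short for any $l'\ne l$. Let $t(u)$ be the number of indices $l$ for which $u$ lies on an $l$-pure edge. We call $u$ \emph{rich} if $t(u)\ge q$.

\begin{claim}\label{claimRich}
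At least $(1-\beta)n$ vertices are rich.
\end{claim}

We first show that
\begin{equation}\label{eqShort}
\text{for each $l$, every set $U\subseteq V(G)$ spans at most $\kappa|U|$ edges that are $l$-short.}
\end{equation}
Let $B=\floor{\epsilon n}$, so that $\delta n\le\eta B$. For each interval $I$ of $B$ consecutive integers, apply Lemma \ref{lemSparse} to $U\cap\sigma_l^{-1}(I)$, and sum over all $I$. Each vertex of $U$ is counted $B$ times, and each $l$-short edge inside $U$ is counted at least $(1-\eta)B$ times. Since $(1+\eta)/(1-\eta)\le\kappa$, we get \eqref{eqShort}.

Let $e_1$ be the number of edges that are short for exactly one index, and $e_2$ the number that are short for at least two. By \eqref{eqShort}, $e_1+2e_2\le\kappa kn$. An aligned edge is short for some index, because $M\ge1/\delta$. So $e_1+e_2\ge dn/2-dM^k$ by Claim \ref{claimAligned}, and therefore
$$e_1\ge dn-2dM^k-\kappa kn.$$
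Let $U_l$ be the set of ends of the $l$-pure edges. Applying \eqref{eqShort} to each $U_l$, and using $d/\kappa>d-1$, we obtain
$$\sum_ut(u)=\sum_l|U_l|\ge\frac{e_1}\kappa\ge(d-k-2)n.$$
Hence $\sum_u(k-t(u))\le(2k-d+2)n\le2n\log d$. Every term of this sum is non-negative, and a vertex that is not rich contributes at least $d/2-2d/5=d/10$. This proves Claim \ref{claimRich}.

\begin{claim}\label{claimImage}
The rich vertices are mapped by $X$ to at most $\tau2^kM^{k-\alpha}$ points, where $\tau=3^{kq}\ceil{1/\delta}^k(d^2+1)$.
\end{claim}

For an edge $\{u,v\}$, define its \emph{sign vector at $u$} as follows. The $l$-th entry is $0$ if the edge is $l$-short, and otherwise it is the sign of $\sigma_l(v)-\sigma_l(u)$. At each rich vertex, choose a list of $q$ edges that are pure for $q$ different indices. Fix a distance-two colouring of $G$ with at most $d^2+1$ colours. The \emph{type} of a rich vertex $u$ consists of
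\begin{itemize}
\item the sign vectors $s^1,\dots,s^q$ at $u$ of its chosen edges,
\item the numbers $\ceil{\sigma_l(u)/(\delta n)}$ for $l\in[k]$, and
\item the colour of $u$.
\end{itemize}
There are at most $\tau$ types. Fix one, and let $P$ be the image under $X$ of the vertices of this type. Its sign vectors are as required in Lemma \ref{lemPacking}, so it is enough to show that \eqref{eqForbidden} never holds.

Suppose that it holds for $p=X(u)$, $p'=X(u')$ and $a\ne b$, where $u$ and $u'$ have the fixed type. Then $u\ne u'$, because $s^a\ne s^b$. Let $\{u,v\}$ be the $a$-th chosen edge at $u$, and $\{u',v'\}$ the $b$-th chosen edge at $u'$. These edges are disjoint, since $u$ and $u'$ have the same colour.

Take any $l\in[k]$. Condition \eqref{eqForbidden} is unchanged if we exchange $(p,a)$ and $(p',b)$, so we may assume that $\sigma_l(u)<\sigma_l(u')$. Then $p_l\le p'_l$, and \eqref{eqForbidden} gives $s^a_l\ge s^b_l$. These two entries are not both zero, so $s^a_l=1$ or $s^b_l=-1$. Also $\sigma_l(u')-\sigma_l(u)<\delta n$, since $u$ and $u'$ have the same type. It follows that
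$$\sigma_l(u)<\sigma_l(u')<\sigma_l(v)\quad\text{if }s^a_l=1,\qquad\qquad\sigma_l(v')<\sigma_l(u)<\sigma_l(u')\quad\text{if }s^b_l=-1.$$
In either case $\sigma_l$ does not separate the two edges. As $l$ was arbitrary, this contradicts pairwise suitability and proves Claim \ref{claimImage}.

\medskip
We can now count the bad graphs. To specify $X$, we choose the set of rich vertices, its image in $[M]^k$, and then the value at each vertex. By Claims \ref{claimRich} and \ref{claimImage} and by \eqref{eqExponent}, the number of maps $X$ arising from bad graphs is at most
$$2^n\cdot2^{M^k}\cdot(\tau2^k)^nM^{(k-(1-\beta)\alpha)n}\le2^{M^k}(\tau2^{k+1})^nM^{(d/2-1/10)n}.$$

Fix such a map $X$. Each $X_l$ takes each value at most $\ceil{n/M}$ times, so at most $kn^2/M\le dn^2/M$ pairs are aligned. The aligned edges of $G$ form a set of at most $dn/2$ of these pairs. By the inequality $\sum_{i\le j}\binom Ai\le(\eu A/j)^j$, valid for $1\le j\le A$, they can be chosen in at most $(2\eu n/M)^{dn/2}$ ways. By Claim \ref{claimAligned}, the other edges can be chosen in at most $n^{2dM^k}$ ways. Hence the number of bad graphs is at most
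$$2^{M^k}n^{2dM^k}\left(\tau2^{k+1}(2\eu)^{d/2}M^{-1/10}\right)^nn^{dn/2}.$$
Neither $\tau$ nor the constant $\theta$ of Lemma \ref{lemCount} depends on $M$. So we can choose $r$ large enough that $\tau2^{k+1}(2\eu)^{d/2}M^{-1/10}\le\theta/2$. The proportion of bad graphs is then at most $2^{M^k}n^{2dM^k}2^{-n}$, which tends to $0$ as $n\to\infty$.
\end{proof}

\section{Discussion and open problems}\label{secOpen}

Theorems \ref{thmUpper} and \ref{thmLower} prove Corollary \ref{corMain}. They also show that almost all $d$-regular graphs have separation dimension $d/2+\Theta(\log d)$. We have not determined the coefficient of $\log d$. Our upper bound incurs a logarithmic loss in several places: in separating edges that are not alike, in rounding the orientation, and in the graph $G_0$. We made no attempt to optimise these losses, and matching the coefficient $1$ of the lower bound would seem to need a different construction.

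\begin{openproblem}
Does $(\pimax(d)-d/2)/\log d$ converge as $d\to\infty$? If so, is the limit $1$?
\end{openproblem}

The bound of Alon, McDiarmid and Reed \cite{AMR} on star arboricity is $\mathcal{A}(G)+O(\log\Delta(G))$, where $\mathcal{A}(G)$ is the arboricity of $G$ and $\Delta(G)$ is its maximum degree. For regular graphs, Theorem \ref{thmUpper} is the corresponding statement about separation dimension. Our proof does not give it in general, because it needs an orientation that is constant on bundles.

\begin{openproblem}
Is $\pi(G)\le\mathcal{A}(G)+O(\log\Delta(G))$ for every graph $G$ with $\Delta(G)\ge2$?
\end{openproblem}

\end{document}
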